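\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{ytableau}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\schub}[1]{\mathfrak{S}_{#1}}
\newcommand{\ev}{\operatorname{ev}_0}
\newcommand{\crop}{\operatorname{crop}}
\newcommand{\evac}{\operatorname{evac}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\title{Richardson tableaux and reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Spink--Tewari that Springer fiber components indexed by Richardson tableaux have a combinatorial Schubert cycle expansion. The coefficients turn out to count interlacing arrays that spell reduced words.
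\end{abstract}

\maketitle

Write $\mathrm{Fl}_n=\mathrm{GL}_n/B$ for the variety of complete flags in $\mathbb{C}^n$, where $B$ consists of the upper triangular matrices, and write $B^-$ for its opposite. This note concerns subvarieties of $\mathrm{Fl}_n$ that belong to both of the following families.
\begin{enumerate}
\item \emph{Springer fiber components.} The flags preserved by a nilpotent matrix of Jordan type $\lambda$ form a variety with one irreducible component $\mathcal{B}_T$ for each standard Young tableau $T$ of shape $\lambda$ \cite{Spa76}. Springer asked for the expansion of $[\mathcal{B}_T]$ in the classes of the Schubert varieties $X^u=\overline{BuB/B}$.
\item \emph{Richardson varieties.} The class of $X^w_v=X^w\cap\overline{B^-vB/B}$ is
\[
[X^w_v]=\sum_{u\in S_n}c^w_{u,v}[X^u],
\]
where $c^w_{u,v}$ is the coefficient of $\schub{w}$ in the product of Schubert polynomials $\schub{u}\schub{v}$.
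\end{enumerate}
Karp and Precup \cite[Theorem 1.5]{KP25} proved that $\mathcal{B}_T$ lies in the second family exactly when $T$ is a \emph{Richardson tableau}, and that then $\mathcal{B}_T=X^{w_T}_{v_T}$ for explicit permutations $v_T,w_T$. They asked for a combinatorial rule for $c^{w_T}_{u,v_T}$. G\"uemes \cite{Gu89} had treated hook shapes, and Spink and Tewari \cite[Theorem 0.1]{ST25} settled the question for all Richardson tableaux. We reprove their theorem with a rule that can be read directly from $T$.

Let $T$ have $n$ boxes, and let $T_j$ be the set of entries in rows $j,j+1,\dots$. A \emph{$T$-pattern} is a family of integers $g_j(t)$, for $j\ge1$ and $t\in T_j$, such that $g_1(t)=n-t$ and
\begin{equation}\label{eq:pattern}
g_j(t)<g_{j+1}(t)\le g_j(t')\qquad\text{for all }t\in T_{j+1},
\end{equation}
where $t'$ is the largest element of $T_j$ smaller than $t$. We list each \emph{level} $g_j$ in order of decreasing $t$, which makes it an increasing sequence. The \emph{word} of $g$ is the concatenation $\word(g)=\cdots g_4\,g_3\,g_2$ of all levels but the first.

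\begin{thm}\label{th:main}
Let $T$ be a Richardson tableau with $n$ boxes and let $u\in S_n$. Then $c^{w_T}_{u,v_T}$ is the number of $T$-patterns whose word is a reduced word for $u$.
\end{thm}

\begin{eg}\label{ex:intro}
The tableau below has $(v_T,w_T)=(15726348,\,75182364)$. It has three patterns, one for each $c\in\{5,6,7\}$.
\[
\begin{ytableau}
1&3&4&6\\
2&7\\
5&8
\end{ytableau}
\qquad\qquad
\begin{array}[t]{c|cccccccc}
t&8&7&6&5&4&3&2&1\\ \hline
g_1&0&1&2&3&4&5&6&7\\
g_2&1&2&&4&&&7&\\
g_3&2&&&c&&&&
\end{array}
\]
The word $2\,c\,1\,2\,4\,7$ is reduced for $c=5,6$ only, so $[\mathcal{B}_T]=[X^{32164587}]+[X^{32154786}]$.
\end{eg}

Spink and Tewari show that $(v_T,w_T)$ is \emph{well-aligned}, using the description of evacuation by $L$-slides from \cite{KP25} and a decomposition of $T$ into column strips. They then offer two routes, one through translations of Bruhat intervals and one through the Bergeron--Sottile maps \cite{BS98}. Both end in Sottile's Pieri rule \cite{Sot96}. The coefficients are also covered by two recent results on arbitrary $c^w_{u,v}$: Lam's counting rule \cite{Lam26}, which rests on Kra\'skiewicz--Pragacz modules and linear algebra over $\mathbb{F}_2$, and the sum of squares formula of \cite{ST26b}, which rests on Kostant's harmonic forms.

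From the second route of \cite{ST25} we keep the idea of deleting the letter $1$ from both permutations, and we replace the other ingredients by two elementary steps.
\begin{enumerate}
\item We treat all $u$ at once through the Fomin--Stanley product formula for Schubert polynomials. Positivity then comes from subtracting adjacent factors of this product and telescoping. No Pieri rule and no Bruhat order are needed.
\item We obtain everything we need about $(v_T,w_T)$ by row inserting $w_T$ and watching the first row.
\end{enumerate}

The subtraction in the first step imitates the column operations in the determinantal proof of the branching rule for Schur polynomials, in the noncommutative spirit of Fomin--Greene \cite{FG98}. Related telescoping identities, for divided differences with variables set to zero, appear in \cite{NST24a} and are applied to two-row Springer fibers in \cite{ST26a}. The Robinson--Schensted correspondence was brought to Richardson tableaux by Guo \cite{Guo25}, who used it to reprove that they are closed under evacuation.

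\smallskip

\noindent\textbf{Outline:}
Section~\ref{sec:background} states the classical facts we use. Section~\ref{sec:aligned} describes the effect of deleting $1$, and Section~\ref{sec:telescope} contains the telescoping argument. We prove Theorem~\ref{th:main} in Section~\ref{sec:richardson}. Section~\ref{sec:misc}, which that proof does not use, recovers the results of \cite{ST25} on the coefficients of arbitrary well-aligned pairs.

\section{Combinatorial background}\label{sec:background}

We write permutations in one-line notation, with $s_i=(i,i+1)$ and $w_\circ=n\cdots21\in S_n$, and we let $S_\infty=\bigcup_n S_n$. The permutation $\delta w$ is obtained from $w$ by erasing the letter $1$ and lowering the other letters by one. We write $\varepsilon_by$ for the unique $w$ with $w(b)=1$ and $\delta w=y$.

\subsection{Young tableaux}
Tableaux are standard and drawn in English notation. Removing the first row of $T$ and renumbering the remaining entries in order gives $\crop(T)$. We use the following form of the definition \cite[Theorem 1.5(iii)]{KP25}.

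\begin{defn}
The empty tableau is \emph{Richardson}. A nonempty tableau $T$ is \emph{Richardson} if $\crop(T)$ is, and $t-1$ lies in row $1$ whenever $t$ lies in row $2$.
\end{defn}

The \emph{reading word} of $T$ lists its rows from bottom to top, each from left to right. By definition this word is $w_\circ w_T^{-1}w_\circ$, while $v_T^{-1}$ lists the rows of the evacuation $\evac(T)$ from top to bottom, each from left to right. Equivalently, if $T$ has $m$ boxes and rows are always read from the top down, then:
\begin{itemize}
\item[(V)] $v_T(j)=i$ when $j$ is the $i$th entry of $\evac(T)$, each row read left to right;
\item[(W)] $w_T(m+1-t)=i$ when $t$ is the $i$th entry of $T$, each row read right to left.
\end{itemize}

Let $P(\sigma)$ and $Q(\sigma)$ be the insertion and recording tableaux of a permutation $\sigma$ under row insertion.

\begin{fact}[{\cite[Chapter 7 and Appendix 1]{St99}}]\label{fact:RS}\leavevmode
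\begin{enumerate}
\item The reading word of $T$ has insertion tableau $T$.
\item We have $P(\sigma^{-1})=Q(\sigma)$ and $P(w_\circ\sigma w_\circ)=\evac(P(\sigma))$.
\item We have $\sigma(j)>\sigma(j+1)$ if and only if $j+1$ lies in a lower row of $Q(\sigma)$ than $j$.
\end{enumerate}
\end{fact}

By (1) and (2), every tableau $T$ satisfies
\begin{equation}\label{eq:Q}
Q(w_T)=P(w_T^{-1})=\evac(T).
\end{equation}

\subsection{Schubert polynomials}
See \cite{Mac91} for the following. Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$, and let $\partial_w=\partial_{i_1}\cdots\partial_{i_r}$ for a reduced word $i_1\cdots i_r$ of $w$, meaning that $w=s_{i_1}\cdots s_{i_r}$ with $r=\ell(w)$ minimal. We have $\schub{w_\circ}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$. If $w(i)>w(i+1)$ then $\partial_i\schub{w}=\schub{ws_i}$, and otherwise $\schub{w}$ is symmetric in $x_i,x_{i+1}$.

The $\schub{w}$ with $w\in S_\infty$ form a basis of $\mathbb{Z}[x_1,x_2,\dots]$. The coefficient of $\schub{w}$ in $f$ is $\ev\partial_wf$, where $\ev$ takes the constant term. Hence the functional
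\[
\Phi^w_v(f)=\ev\partial_w(\schub{v}f)\qquad\text{satisfies}\qquad\Phi^w_v(\schub{u})=c^w_{u,v}.
\]
We also use the ring homomorphism $\R_bf=f(x_1,\dots,x_{b-1},0,x_b,x_{b+1},\dots)$.

\subsection{The nilCoxeter algebra}
Fix $n$. The nilCoxeter algebra has generators $\theta_1,\dots,\theta_{n-1}$ and basis $\{\theta_u\}_{u\in S_n}$. The product $\theta_{i_1\cdots i_r}=\theta_{i_1}\cdots\theta_{i_r}$ equals $\theta_u$ if $i_1\cdots i_r$ is a reduced word for $u$, and is zero if the word is not reduced. In particular $\theta_i$ and $\theta_j$ commute when $|i-j|\ge2$. We allow polynomial coefficients, and operators on polynomials act coefficient by coefficient.

For $0\le p\le n-1$, and for a sequence $\bp=(p_1<\dots<p_m)$ of such integers, put
\[
H_p(x)=(1+x\theta_{n-1})(1+x\theta_{n-2})\cdots(1+x\theta_{p+1}),\qquad
H_{\bp}=H_{p_1}(x_1)\cdots H_{p_m}(x_m).
\]
Empty products equal $1$.

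\begin{fact}[{Fomin--Stanley \cite[\S2]{FS94}}]\label{fact:FS}
We have $H_p(x)H_p(y)=H_p(y)H_p(x)$ and
\[
H_{(0,1,\dots,n-1)}=\sum_{u\in S_n}\schub{u}\,\theta_u.
\]
\end{fact}

Summing $H_{q-1}(x)-H_q(x)=xH_q(x)\theta_q$ over $q$ gives, for $p<p'$,
\begin{equation}\label{eq:telescope}
H_p(x)-H_{p'}(x)=x\sum_{p<q\le p'}H_q(x)\,\theta_q.
\end{equation}

\section{Aligned pairs}\label{sec:aligned}

\begin{defn}
Let $v,w\in S_m$, and put $a=v^{-1}(1)$ and $b=w^{-1}(1)$. The pair $(v,w)$ is \emph{aligned on $[a,b]$} if $a\le b$ and $v(a)<\dots<v(b)$. It is \emph{doubly aligned on $[a,b]$} if in addition $w(a)>\dots>w(b)$.
\end{defn}

The pairs called \emph{well-aligned} in \cite{ST25} are those for which $(\delta^iv,\delta^iw)$ is aligned for all $0\le i<m$. The goal of this section is Proposition~\ref{pr:delete}. It is a variant of \cite[Lemma 3.7]{ST25}, and its case $a=b$ is \cite[Proposition 8.1]{NST24b}. We prove it from scratch.

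\begin{lem}\label{le:delete}
Let $w\in S_\infty$ and $w(b)=1$.
\begin{enumerate}
\item For every polynomial $f$ we have $\ev\partial_w(x_1\cdots x_{b-1}f)=\ev\partial_{\delta w}\R_bf$.
\item We have $\schub{w}=x_1\cdots x_{b-1}h$ for a polynomial $h$ with $\R_bh=\schub{\delta w}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $b=1$, then $\partial_w$ is $\partial_{\delta w}$ acting on the variables $x_2,x_3,\dots$, and the claim is clear. If $b>1$, then $\partial_w=\partial_{ws_{b-1}}\partial_{b-1}$, so the left side equals
\[
\ev\partial_{ws_{b-1}}\bigl(x_1\cdots x_{b-2}\,\partial_{b-1}(x_{b-1}f)\bigr).
\]
By induction on $b$ this is $\ev\partial_{\delta w}\R_{b-1}\partial_{b-1}(x_{b-1}f)$. Setting $x_{b-1}=0$ in the definition of $\partial_{b-1}$ shows that $\R_{b-1}\partial_{b-1}(x_{b-1}f)=\R_bf$.

(2) Say $w\in S_m$. We prove divisibility by downward induction on $\ell(w)$, the case $w=w_\circ$ being clear. Choose $i<m$ with $w(i)<w(i+1)$. The letter $1$ is in position $b$ or $b+1$ of $ws_i$, so $x_1\cdots x_{b-1}$ divides $\schub{ws_i}$. Since $i\ne b-1$, this monomial commutes with $\partial_i$, so it divides $\partial_i\schub{ws_i}=\schub{w}$. Finally, (1) gives $\ev\partial_y\R_bh=\ev\partial_{\varepsilon_by}\schub{w}$ for every $y\in S_\infty$. This is $1$ if $y=\delta w$ and $0$ otherwise, so $\R_bh=\schub{\delta w}$.
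\end{proof}

\begin{prop}\label{pr:delete}
If $(v,w)$ is aligned on $[a,b]$, then every polynomial $f$ satisfies
\[
\Phi^w_v(x_a\cdots x_{b-1}f)=\Phi^{\delta w}_{\delta v}(\R_bf).
\]
\end{prop}

\begin{proof}
Write $\schub{v}=x_1\cdots x_{a-1}h$ as in Lemma~\ref{le:delete}(2). Since $v$ increases on $[a,b]$, the polynomial $h$ is symmetric in $x_a,\dots,x_b$, so $\R_bh=\R_ah=\schub{\delta v}$. By Lemma~\ref{le:delete}(1), the left side is
\[
\ev\partial_w(x_1\cdots x_{b-1}hf)=\ev\partial_{\delta w}(\schub{\delta v}\,\R_bf).\qedhere
\]
\end{proof}

\section{Schubert structure coefficients via telescoping}\label{sec:telescope}

By Fact~\ref{fact:FS}, the coefficients $c^w_{u,v}$ of a pair $v,w\in S_n$ are collected in
\begin{equation}\label{eq:gf}
\Phi^w_v\bigl(H_{(0,1,\dots,n-1)}\bigr)=\sum_{u\in S_n}c^w_{u,v}\,\theta_u.
\end{equation}
Allowing an arbitrary $\bp$ on the left leads to a recursion with no signs.

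\begin{prop}\label{pr:step}
Let $(v,w)\in S_m\times S_m$ be doubly aligned on $[a,b]$, and let $\bp=(p_1<\dots<p_m)$. Then
\[
\Phi^w_v(H_{\bp})=\sum_{\bq}\Phi^{\delta w}_{\delta v}(H_{\bq})\;\theta_{q_a}\theta_{q_{a+1}}\cdots\theta_{q_{b-1}},
\]
where $\bq$ runs over the sequences obtained from $\bp$ by replacing $p_a,\dots,p_b$ with integers $q_a,\dots,q_{b-1}$ such that $p_i<q_i\le p_{i+1}$.
\end{prop}

\begin{proof}
Let $a\le i<b$. Then $\partial_w=\partial_{ws_i}\partial_i$ and $\schub{v}$ is symmetric in $x_i,x_{i+1}$. Therefore $\Phi^w_v$ kills every polynomial that is symmetric in $x_i,x_{i+1}$.

For $i=a,a+1,\dots,b-1$ in turn, replace the $i$th factor of $H_{\bp}$ by
\[
H_{p_i}(x_i)-H_{p_{i+1}}(x_i).
\]
This subtracts a product in which $x_i$ and $x_{i+1}$ occur only in the adjacent factors $H_{p_{i+1}}(x_i)H_{p_{i+1}}(x_{i+1})$. That product is symmetric in $x_i,x_{i+1}$ by Fact~\ref{fact:FS}, so the value of $\Phi^w_v$ does not change.

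By \eqref{eq:telescope}, the $i$th factor is now $x_i\sum_{p_i<q_i\le p_{i+1}}H_{q_i}(x_i)\theta_{q_i}$ for each $a\le i<b$. Apply Proposition~\ref{pr:delete}. It removes the monomial $x_a\cdots x_{b-1}$, replaces the $b$th factor by $H_{p_b}(0)=1$, and renumbers the later variables. Every remaining factor $H_r$ to the right of $\theta_{q_i}$ has $r>q_i$, so it involves only generators of index at least $q_i+2$ and commutes with $\theta_{q_i}$. Moving the $\theta_{q_i}$ to the right end gives the formula.
\end{proof}

\section{Richardson tableaux and patterns}\label{sec:richardson}

The next lemma contains the same information as \cite[Corollary 4.12 and Lemma 4.14]{ST25}.

\begin{lem}\label{le:blocks}
Let $T$ be a Richardson tableau with $m\ge1$ boxes, $k$ of them in the first row. Then $\{1,\dots,m\}$ splits into consecutive intervals $[a_1,b_1],\dots,[a_k,b_k]$ with the following properties.
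\begin{enumerate}
\item The entries in the first row of $T$ are the numbers $m+1-b_i$.
\item On $[a_i,b_i]$, the permutation $v_T$ increases from $v_T(a_i)=i$, and $w_T$ decreases to $w_T(b_i)=i$.
\item We have $\delta^kv_T=v_{\crop(T)}$ and $\delta^kw_T=w_{\crop(T)}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t$ is not in the first row of $T$, then $t-1$ lies in a higher row than $t$. Indeed, this is immediate if $t$ is in row $2$ or $t-1$ is in row $1$, and otherwise it follows by induction from the same statement for $\crop(T)$.

Define $b_1<\dots<b_k=m$ by (1), and put $a_1=1$ and $a_i=b_{i-1}+1$ for $i>1$. By (W) we have $w_T(b_i)=i$ and $\delta^kw_T=w_{\crop(T)}$. By (W) and the previous paragraph, $w_T$ decreases on each $[a_i,b_i]$.

Now row insert $w_T$. Suppose the first row is $1,\dots,i-1$ when position $a_i$ is reached, as is the case for $i=1$. The letters in positions $a_i,\dots,b_i$ decrease to $i$. So the first of them lengthens the first row, each later one bumps its predecessor, and the first row ends up as $1,\dots,i$. Thus the first row of $Q(w_T)$ is $a_1,\dots,a_k$, and the word inserted into the lower rows is $w_T$ with $1,\dots,k$ erased. The latter statement gives $\crop(Q(w_T))=Q(w_{\crop(T)})$.

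By \eqref{eq:Q} and (V), these two conclusions say that $v_T(a_i)=i$ and $\delta^kv_T=v_{\crop(T)}$. Finally, if $a_i\le j<b_i$, then $j+1$ lies in a lower row of $Q(w_T)$ than $j$ by Fact~\ref{fact:RS}(3), so $v_T(j)<v_T(j+1)$.
\end{proof}

\begin{eg}
In Example~\ref{ex:intro} the intervals are $v_T=157\,|\,26\,|\,3\,|\,48$ and $w_T=751\,|\,82\,|\,3\,|\,64$.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $T$ be a Richardson tableau with $m\le n$ boxes, and let $\bp=(p_1<\dots<p_m)$. We prove by induction on $m$ that
\begin{equation}\label{eq:general}
\Phi^{w_T}_{v_T}(H_{\bp})=\sum_g\theta_{\word(g)},
\end{equation}
where $g$ runs over the arrays that satisfy \eqref{eq:pattern} and have first level $\bp$, that is, $g_1(m+1-j)=p_j$. For $m=n$ and $\bp=(0,\dots,n-1)$, the theorem follows by comparing with \eqref{eq:gf}.

Both sides of \eqref{eq:general} equal $1$ when $m=0$. For $m\ge1$, take the intervals of Lemma~\ref{le:blocks}. Applying $\delta^{i-1}$ to $v_T$ or $w_T$ erases one letter from each of the first $i-1$ intervals. Hence $(\delta^{i-1}v_T,\delta^{i-1}w_T)$ is doubly aligned on what was the $i$th interval, now shifted left by $i-1$. So Proposition~\ref{pr:step} applies $k$ times in succession, the $i$th time to the entries $p_{a_i},\dots,p_{b_i}$, and gives
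\[
\Phi^{w_T}_{v_T}(H_{\bp})=\sum_{\bq}\Phi^{w_{\crop(T)}}_{v_{\crop(T)}}(H_{\bq})\;\theta_{\bq}.
\]
Here $\bq$ has one entry $q_j$ with $p_j<q_j\le p_{j+1}$ for each $j\notin\{b_1,\dots,b_k\}$. We have sorted the generators in $\theta_{\bq}$ into increasing order. This is allowed because indices $j<j'$ from different intervals satisfy $q_j\le p_{j+1}<p_{j'}<q_{j'}$, so that $\theta_{q_j}$ and $\theta_{q_{j'}}$ commute.

Under $t=m+1-j$, the conditions on $\bq$ are exactly the conditions \eqref{eq:pattern} on the second level $g_2$. The levels $g_2,g_3,\dots$ form an array for $\crop(T)$ with first level $\bq$, so the inductive hypothesis gives \eqref{eq:general}.
\end{proof}

For a hook with $r$ rows the levels $g_2,\dots,g_r$ have lengths $r-1,\dots,1$. Theorem~\ref{th:main} then counts staircase arrays that spell reduced words, which is the form that G\"uemes's rule takes \cite[\S10]{KP25}.

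\begin{eg}
Let $T$ be the hook with first row $1,4,5,6$ and first column $1,2,3,7$, so that $(v_T,w_T)=(1523467,\,7123654)$. Its ten patterns have words $d\,c\,6\,1\,5\,6$ with $2\le c<d\le6$. The reduced ones have $(c,d)=(2,3),(2,4),(3,4),(4,5)$, and they give
\[
[\mathcal{B}_T]=[X^{4123765}]+[X^{3125764}]+[X^{2153764}]+[X^{2136754}].
\]
This agrees with the computation by Pieri chains in \cite[Example 4.16]{ST25}.
\end{eg}

\section{Odds and ends}\label{sec:misc}

Iterating Proposition~\ref{pr:step} gives a reduced word rule whenever all the pairs $(\delta^iv,\delta^iw)$ are doubly aligned. These are the \emph{very well-aligned} pairs of \cite{ST25}. For completeness we derive from Section~\ref{sec:aligned} the two statements that Spink and Tewari prove about the coefficients of all well-aligned pairs.

Put $D_{a,b}=\R_a\partial_a\cdots\partial_{b-1}$, and let $(v,w)$ be aligned on $[a,b]$. Then $\partial_w=\partial_{w'}\partial_a\cdots\partial_{b-1}$ for $w'=\varepsilon_a\delta w$, and $\schub{v}$ commutes with $\partial_a,\dots,\partial_{b-1}$. So Proposition~\ref{pr:delete} for the pair $(v,w')$ recovers \cite[Lemma 3.7]{ST25}:
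\begin{equation}\label{eq:D}
\Phi^w_v=\Phi^{\delta w}_{\delta v}D_{a,b}.
\end{equation}

\subsection{A rule for well-aligned pairs}
Here we follow the second route of \cite{ST25}, and we do need the Pieri rule. Write $u\xrightarrow{k}z$ if $z=u\,(i_1,j_1)\cdots(i_k,j_k)$, where each transposition raises the length by one, $i_r\le k<j_r$ for all $r$, and the $i_r$ are distinct. The rule \cite[Theorem 1]{Sot96} says that $x_1\cdots x_k\schub{u}$ is the sum of $\schub{z}$ over all such permutations $z$.

\begin{prop}
Let $(v,w)\in S_n\times S_n$ be well-aligned, with $(\delta^{i-1}v,\delta^{i-1}w)$ aligned on $[a_i,b_i]$. Then $c^w_{u,v}$ counts the sequences $u=y_0,y_1,\dots,y_n=\id$ in $S_\infty$ such that $y_{i-1}\xrightarrow{a_i-1}\varepsilon_{b_i}y_i$ for $1\le i\le n$.
\end{prop}

\begin{proof}
By Lemma~\ref{le:delete}(1), the coefficient of $\schub{y}$ in $D_{a,b}\schub{u}$ is
\[
\ev\partial_{\varepsilon_ay}(x_1\cdots x_{a-1}\,\partial_a\cdots\partial_{b-1}\schub{u})=\ev\partial_{\varepsilon_by}(x_1\cdots x_{a-1}\schub{u}).
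\]
This is $1$ if $u\xrightarrow{a-1}\varepsilon_by$ and $0$ otherwise. Now iterate \eqref{eq:D}.
\end{proof}

\subsection{Reduction to dominant permutations}
Let $v^\uparrow$ be the unique $132$-avoiding permutation whose decreasing binary tree has the same shape as that of $v$, as in \cite[\S2.2]{ST25}. The identity of \cite[Theorem 3.4]{ST25} amounts to commuting the operators $D_{a,b}$.

\begin{prop}
If $(v,w)$ is well-aligned, then $c^w_{u,v}=c^{v^\uparrow v^{-1}w}_{u,v^\uparrow}$ for all $u$.
\end{prop}

\begin{proof}
If $v$ contains the pattern $132$, then it has a subsequence $k,j,k+1$ with $j>k+1$. Passing to $s_kv$ raises the length and moves the maximum of no factor of $v$, so it preserves the shape of the tree. Such steps therefore lead to $v^\uparrow$. It suffices to show that $(s_kv,s_kw)$ is well-aligned and has the same functional $\Phi$ as $(v,w)$.

Let $(v,w)$ be aligned on $[a,b]$. If $k>1$, then $(s_kv,s_kw)$ is also aligned on $[a,b]$, because $k$ and $k+1$ are not adjacent in $v$. Since $\delta s_k=s_{k-1}\delta$, the claim follows from \eqref{eq:D} by induction on $k$.

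Let $k=1$, and put $c=v^{-1}(2)$ and $d=w^{-1}(2)$. We have $c-1>a$ and $v(c-1)>v(c)$, so $b<c$. As $(\delta v,\delta w)$ is aligned, it follows that $c\le d$ and that $v$ increases on $[c,d]$. Thus the first two alignments of $(v,w)$ are on $[a,b]$ and $[c-1,d-1]$, while $(s_1v,s_1w)$ is aligned first on $[c,d]$ and then on $[a,b]$. The two pairs agree after applying $\delta^2$. By \eqref{eq:D} it remains to see that $D_{c-1,d-1}D_{a,b}=D_{a,b}D_{c,d}$. Both sides equal $\R_a\R_c\,\partial_a\cdots\partial_{b-1}\,\partial_c\cdots\partial_{d-1}$, because the intervals $[a,b]$ and $[c,d]$ are disjoint.
\end{proof}

\end{document}
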